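# A short proof of the secrecy capacity region of the Gaussian MIMO multi-receiver wiretap channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekrem and Ulukus proved that dirty-paper coding with stochastic encoding achieves the secrecy capacity region of the Gaussian MIMO broadcast channel with an external eavesdropper. We give a short proof for any number of users and arbitrary channel matrices. The converse rests on one tangent inequality for mutual information, which follows directly from the Gaussian maximum-entropy and logarithmic Sobolev inequalities. It applies to block codes and to singular channels, so the proof needs no single-letter characterization and no passage through degraded or aligned channels. A complete achievability proof is included.

## 1. Introduction

### 1.1 The theorem

The memoryless channel has input $X\in\mathbb R^t$ and outputs
$$Y_k=H_kX+N_k\quad(1\le k\le K),\qquad Z=H_ZX+N_Z .$$
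The real matrices $H_k,H_Z$ have arbitrary ranks and numbers of rows. The noises are centered Gaussian with covariances $\Sigma_k,\Sigma_Z\succ0$.

A stochastic encoder maps independent uniform messages $W=(W_1,\dots,W_K)$ to $X^n$. For a given $S\succeq0$ it must satisfy
$$\frac1n\sum_{j=1}^n\mathbb E\,X_jX_j^\top\preceq S .$$
The codes we construct satisfy this even without the expectation.

A vector $R\in\mathbb R_+^K$ is *achievable* if there is a sequence of codes such that $H(W_k)/n\to R_k$, receiver $k$ decodes $W_k$ with vanishing error probability, and $I(W;Z^n)=o(n)$. The last condition is equivalent to the requirement in [1] that every subset of the messages have full equivocation rate. The secrecy capacity region $\mathcal C$ is the closure of the set of achievable vectors. Logarithms are natural.

Put
$$A_k=H_k^\top\Sigma_k^{-1}H_k,\qquad B=H_Z^\top\Sigma_Z^{-1}H_Z,\qquad f_Q(A)=\tfrac12\log\det(I+AQ).$$
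Thus $f_Q(A_k)=\frac12\log\big(\det(H_kQH_k^\top+\Sigma_k)/\det\Sigma_k\big)$. Given $P_1,\dots,P_K\succeq0$ with sum $\preceq S$, let $Q_k=P_1+\dots+P_k$ and $Q_0=0$, and define
$$r_k=\big[f_{Q_k}(A_k)-f_{Q_{k-1}}(A_k)\big]-\big[f_{Q_k}(B)-f_{Q_{k-1}}(B)\big].\tag{1}$$
Let $\mathcal R$ be the compact set of vectors $r$ obtained in this way, over all such $P_k$ and all orderings of the users.

**Theorem** (Ekrem and Ulukus [1, Theorem 7]). $\ \mathcal C=\operatorname{conv}(\mathcal R)\cap\mathbb R_+^K$.

The restriction to nonnegative rates is implicit in [1]. The case $B=0$ is the capacity theorem for the MIMO broadcast channel of Weingarten, Steinberg and Shamai [2].

### 1.2 Previous proofs

The converse in [1] has four stages.

1. It quotes a single-letter formula for degraded multi-receiver wiretap channels.
2. It evaluates that formula for degraded Gaussian channels. This uses a calculus of conditional Fisher information matrices, path integrals of the matrix de Bruijn identity, and the worst-additive-noise lemma.
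3. It passes to aligned channels (all gain matrices equal to $I$) by the channel enhancement method of [2, 3].
4. It passes to general channels by a perturbation and a limit.

I know of no other proof of the full $K$-user theorem, but there are alternatives to stage 2. Liu, Liu, Poor and Shamai [4, Corollary 2] obtained a three-term extremal entropy inequality from a matrix version of Costa's entropy power inequality (EPI), and applied it to degraded channels with two messages. Bagherikaram, Motahari and Khandani [5] treated two users with a Costa-type EPI and enhancement.

Courtade, Han and Wu [6] showed that the matrix EPI of [4] is false in general. They also showed that it holds in the commuting case that [4] needs, where it follows from a strengthened EPI of Courtade. Xu and Chen [7] reproved the extremal inequality of [4] by differentiating along a path in a product space. These alternatives all use a strengthened EPI or a path argument, and they are formulated for aligned channels.

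### 1.3 What is new

The theorem is not new. The contribution is a proof with the following simplifications.

* **One entropy lemma.** Lemma 2 yields both the three-term inequality and the worst-additive-noise bound. Its proof is one application each of two textbook inequalities. No entropy is differentiated or integrated along a path, and no Costa-type EPI is used.
* **One stage.** Lemma 2 holds for every block length and for singular channels. Stages 1 and 4 disappear, and no degraded capacity region is computed. The converse is a summation by parts in which every term has the right sign.
* **Short enhancement.** We keep the idea of enhancement from [2, 3, 1]. Treating the eavesdropper as an extra user reduces it to a brief induction based on Lemma 1.

It is shown in [1] that applying the EPI to the receivers' outputs gives a bound in the wrong direction. We instead apply its infinitesimal form, the log-Sobolev inequality, to the *extra observation* that a receiver has, *conditionally on the eavesdropper's output*.

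Several ingredients are borrowed. The use of signal-to-noise matrices follows [8]. The Fisher-information lower bound on entropy was used for degraded broadcast channels without secrecy in [9]. It was paired with the Fisher–MMSE identity for the CEO problem in [10]. Achievability combines Costa's auxiliary variables [11] with the random binning method of [12].

### 1.4 Standard facts used

Beyond the basic properties of entropy and mutual information, we use two facts.

**Entropy bounds.** Let $V\in\mathbb R^d$ have a smooth positive density $p$, finite covariance, and finite Fisher matrix $J(V)=\mathbb E[\nabla\log p(V)\,\nabla\log p(V)^\top]$. Put $h_d=\frac d2\log 2\pi e$. For every $\Lambda\succ0$,
$$h(V)-h_d\le\tfrac12\big[\log\det\Lambda+\operatorname{tr}(\Lambda^{-1}\operatorname{Cov}V)-d\big],\tag{2}$$
$$h_d-h(V)\le\tfrac12\big[\log\det\Lambda+\operatorname{tr}(\Lambda^{-1}J(V))-d\big].\tag{3}$$
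For $\Lambda=I$ these are the Gaussian maximum-entropy bound and the Stam–Gross logarithmic Sobolev inequality [13, 14]. The general forms follow by applying that case to $\Lambda^{-1/2}V$ and $\Lambda^{1/2}V$, respectively.

**Lagrange multipliers.** Suppose a $C^1$ function is maximized subject to affine semidefinite constraints that have a strictly feasible point. Then at the maximizer there are positive semidefinite multipliers satisfying stationarity and complementary slackness. This is semidefinite duality [15, §5.9] applied to the linearized objective.

## 2. Preliminaries

All admissible inputs, and all the $P_k$, are supported on the range of $S$. The case $S=0$ is trivial. Otherwise we restrict the gain matrices to that range, and so **assume $S\succ0$**.

For $Q,A\succeq0$ define the symmetric matrix
$$T_QA=(I+AQ)^{-1}A=A(I+QA)^{-1}.$$
The gradient of $f_Q(A)$ with respect to $Q$ is $\frac12T_QA$.

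**Lemma 1.** Let $P,Q,A,A',L\succeq0$.

* (a) $T_Q$ maps the positive semidefinite cone bijectively onto the convex set $\{C\succeq0: Q^{1/2}CQ^{1/2}\prec I\}$. Moreover, $A\preceq A'$ if and only if $T_QA\preceq T_QA'$.
* (b) $T_{Q+P}A=T_P(T_QA)$ and $f_{Q+P}(A)-f_Q(A)=f_P(T_QA)$.
* (c) If $LP=0$, then $T_P(A+L)=T_PA+L$ and $f_P(A+L)=f_P(A)$.

*Proof.* (a) On positive definite matrices, $T_QA=(A^{-1}+Q)^{-1}$. This is an order isomorphism onto the positive definite part of the stated set, with inverse $C\mapsto(I-CQ)^{-1}C$. The inverse is continuous on the whole set. Also, $T_Q$ maps the whole cone into the set, because
$$Q^{1/2}(T_QA)Q^{1/2}=I-(I+Q^{1/2}AQ^{1/2})^{-1}.$$
The singular cases follow by adding $\varepsilon I$ and using continuity.

(b) Use $I+A(Q+P)=(I+AQ)\big(I+(T_QA)P\big)$.

(c) We have $I+(A+L)P=I+AP$. Since $PL=0$, we also have $(I+AP)^{-1}L=L$. ∎

An observation $Y=HX+N$ with noise covariance $\Sigma$ has *SNR matrix* $A=H^\top\Sigma^{-1}H$. The statistic $H^\top\Sigma^{-1}Y$ is sufficient for $X$, and its conditional law is $\mathcal N(AX,A)$. So for computing information and estimation errors, $Y$ is equivalent to
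$$Y_A=A^{1/2}X+N,\qquad N\text{ standard normal}.$$
SNR matrices of observations with independent noises add. In particular, if $A\succeq C$, then $Y_A$ is equivalent to the pair $(Y_C,Y_{A-C})$, and is at least as informative as $Y_C$.

## 3. The tangent inequality

In this section $X=(X_1,\dots,X_n)\in(\mathbb R^t)^n$ has finite second moment, and $U$ is a finite-valued random variable. All noises are independent of $(X,U)$, and $t\times t$ matrices act letter by letter. Define
$$i(A)=\frac1nI(X;Y_A\mid U),\qquad M(A)=\frac1n\sum_{j=1}^n\mathbb E\operatorname{Cov}(X_j\mid Y_A,U).$$
For an i.i.d. $\mathcal N(0,Q)$ input and constant $U$, these equal $f_Q(A)$ and $T_AQ$. The next lemma says that, in the coordinate $T_QA$, the difference $i-f_Q$ lies below a tangent plane in all semidefinite directions.

**Lemma 2.** Fix $Q,C\succeq0$, and put
$$g=i-f_Q,\qquad \Phi=I+QC,\qquad \Gamma=\tfrac12\,\Phi\,\big(M(C)-T_CQ\big)\,\Phi^\top .$$
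If $A\succeq C$ or $0\preceq A\preceq C$, then
$$g(A)-g(C)\le\operatorname{tr}\big[\Gamma\,(T_QA-T_QC)\big].\tag{4}$$

*Proof.* Write $\Delta=A-C=\sigma D^2$ with $\sigma=\pm1$ and $D\succeq0$. Put $M=M(C)$, and let $V=DX+N$ with fresh standard normal noise $N$.

If $\sigma=1$, put $\Omega=(Y_C,U)$. Then
$$n\big(i(A)-i(C)\big)=I(X;V\mid\Omega)=h(V\mid\Omega)-h_{nt}.$$
The $n$ diagonal blocks of $\mathbb E\operatorname{Cov}(V\mid\Omega)$ have average $I+DMD$.

If $\sigma=-1$, put $\Omega=(Y_A,U)$. Then
$$n\big(i(A)-i(C)\big)=-I(X;V\mid\Omega)=h_{nt}-h(V\mid\Omega).$$
Given $\Omega$, the density of $V$ is a Gaussian convolution, so it is smooth and positive. Differentiating it gives $\nabla\log p(V\mid\Omega)=-\mathbb E[N\mid V,\Omega]$. By the law of total covariance, its Fisher matrix, averaged over $\Omega$, is
$$I-\mathbb E\operatorname{Cov}(N\mid V,\Omega)=I-\mathbb E\operatorname{Cov}(DX\mid V,\Omega).$$
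The pair $(V,Y_A)$ has SNR matrix $C$. So the diagonal blocks of this matrix have average $I-DMD$, with the same $M$ as before.

Apply (2) in the first case and (3) in the second, conditionally on $\Omega$ and with the matrix $\operatorname{diag}(\Lambda,\dots,\Lambda)$. Averaging over $\Omega$ gives, in both cases and for every $t\times t$ matrix $\Lambda\succ0$,
$$i(A)-i(C)\le\tfrac12\big[\log\det\Lambda+\operatorname{tr}\big(\Lambda^{-1}(I+\sigma DMD)\big)-t\big].\tag{5}$$

We choose the $\Lambda$ that is optimal for the Gaussian input:
$$\Lambda=I+\sigma DM_0D,\qquad M_0=T_CQ=\Phi^{-1}Q.$$
For $0\le s\le1$ we have $C+s\Delta\succeq0$, and therefore
$$\det(I+s\sigma DM_0D)=\det(I+sM_0\Delta)=\frac{\det\big(I+Q(C+s\Delta)\big)}{\det\Phi}>0 .$$
Hence $\Lambda\succ0$ and $\frac12\log\det\Lambda=f_Q(A)-f_Q(C)$. Now (5) reads
$$g(A)-g(C)\le\tfrac12\operatorname{tr}\big[(M-M_0)\,\sigma D\Lambda^{-1}D\big].$$
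This is (4), because
$$\sigma D\Lambda^{-1}D=\Delta(I+M_0\Delta)^{-1}=\Delta(I+QA)^{-1}\Phi=\Phi^\top(T_QA-T_QC)\Phi .$$
The last equality uses $T_QA-T_QC=(I+CQ)^{-1}(A-C)(I+QA)^{-1}$. ∎

We also need the usual linear estimation bound.

**Lemma 3.** If $M(C)\preceq T_CQ$ and $A\succeq C$, then $M(A)\preceq T_AQ$.

*Proof.* Take $D$ and $V$ as above. Put $P=T_CQ$, $G=PD(I+DPD)^{-1}$ and $\hat X=\mathbb E[X\mid Y_C,U]$. The estimator $\hat X_j+G(V_j-D\hat X_j)$ has error $(I-GD)(X_j-\hat X_j)-GN_j$. Hence
$$M(A)\preceq(I-GD)P(I-GD)^\top+GG^\top=P-GDP=T_{A-C}P=T_AQ.\qquad∎$$

## 4. The converse

Let $R$ be achievable and let $\mu\in\mathbb R^K$. By the separating hyperplane theorem, it suffices to find $r\in\mathcal R$ with $\mu\cdot R\le\mu\cdot r$.

Give each user with $\mu_k\le0$ the covariance $P_k=0$, so that $\mu_kR_k\le0=\mu_kr_k$. If no user remains, we are done. Otherwise number the remaining users so that $0<\mu_1\le\dots\le\mu_m$. The other messages are regarded as part of the encoder's randomness.

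Choose $0=Q_0\preceq Q_1\preceq\dots\preceq Q_m\preceq S$ to maximize $\sum_{k\le m}\mu_kr_k$. Add a fictitious user $p=m+1$ with a constant message and
$$A_p=B,\qquad Q_p=S,\qquad \mu_p=\mu_m .$$
Then $R_p=r_p=0$. Write $P_k=Q_k-Q_{k-1}$, $T_k=T_{Q_k}$ and $\theta_k=\mu_k/\mu_{k+1}\in(0,1]$.

### Step 1: enhancement

**Lemma 4.** There are matrices $\tilde A_1\succeq\dots\succeq\tilde A_p\succeq B$ with $\tilde A_k\succeq A_k$, such that replacing $A_k$ by $\tilde A_k$ in (1) does not change $r_k$, and
$$T_k\tilde A_{k+1}=\theta_k\,T_k\tilde A_k+(1-\theta_k)\,T_kB\qquad(1\le k\le m).\tag{6}$$

*Proof.* The constraints $P_1,\dots,P_p\succeq0$ hold strictly at $Q_k=kS/p$. Write their multipliers at the maximizer as $\frac12\mu_kL_k$. Then $L_k\succeq0$ and $L_kP_k=0$. Stationarity in $Q_k$ says
$$\mu_k\,(T_kA_k+L_k-T_kB)=\mu_{k+1}\,(T_kA_{k+1}+L_{k+1}-T_kB)\qquad(1\le k\le m).\tag{7}$$

We define $\tilde A_k\succeq0$ by
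$$T_{k-1}\tilde A_k=T_{k-1}A_k+L_k,\tag{8}$$
and show by induction that it exists. First, $\tilde A_1=A_1+L_1$. Suppose $\tilde A_k$ exists. Apply $f_{P_k}$ and $T_{P_k}$ to (8) and use Lemma 1(b,c). The first shows that $r_k$ is unchanged. The second gives $T_k\tilde A_k=T_kA_k+L_k$. For $k\le m$, equation (7) then becomes
$$T_kA_{k+1}+L_{k+1}=\theta_k\,T_k\tilde A_k+(1-\theta_k)\,T_kB.$$
The range of $T_k$ is convex, so $\tilde A_{k+1}$ exists and satisfies (6).

By (8) and Lemma 1(a), $\tilde A_k\succeq A_k$. In particular $\tilde A_p\succeq B$. If $\tilde A_{k+1}\succeq B$, then (6) gives
$$T_k\tilde A_k-T_k\tilde A_{k+1}=(\theta_k^{-1}-1)(T_k\tilde A_{k+1}-T_kB)\succeq0,$$
so $\tilde A_k\succeq\tilde A_{k+1}$. Downward induction completes the proof. ∎

### Step 2: Fano's inequality

Take the length-$n$ code from a sequence achieving $R$. For $0\le k\le p$ let $U_k=(W_{k+1},\dots,W_p)$, so that $U_p$ is constant. Let $i_k$ and $M_k$ be the functions of Section 3 for $(X^n,U_k)$, and put
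$$g_k=i_k-f_{Q_k},\qquad \delta_k(A)=g_k(A)-g_k(B).$$
The outputs depend on the messages only through $X^n$. So the chain rule gives
$$\tfrac1nI(W_k;Y_A\mid U_k)=i_k(A)-i_{k-1}(A).$$
For $A=\tilde A_k$, the left side is at least $R_k-o(1)$, by Fano's inequality and $\tilde A_k\succeq A_k$. For $A=B$, it is at most $I(W;Z^n)/n=o(1)$. Subtract these two bounds and use (1) with $\tilde A_k$ in place of $A_k$:
$$R_k-r_k\le\delta_k(\tilde A_k)-\delta_{k-1}(\tilde A_k)+o(1)\qquad(1\le k\le p).\tag{9}$$

### Step 3: summation by parts

Multiplying (9) by $\mu_k$ and summing gives
$$\sum_{k=1}^m\mu_k(R_k-r_k)\le-\mu_1\delta_0(\tilde A_1)+\sum_{k=1}^m\mu_{k+1}\big[\theta_k\delta_k(\tilde A_k)-\delta_k(\tilde A_{k+1})\big]+\mu_p\delta_p(\tilde A_p)+o(1).$$
Apart from the $o(1)$, every term on the right is nonpositive.

* **First term.** Since $Q_0=0$ and $\tilde A_1\succeq B$, we have $\delta_0(\tilde A_1)=i_0(\tilde A_1)-i_0(B)\ge0$.

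* **Middle terms.** The $k$th bracket equals
$$\theta_k\big[g_k(\tilde A_k)-g_k(\tilde A_{k+1})\big]+(1-\theta_k)\big[g_k(B)-g_k(\tilde A_{k+1})\big].$$
Since $\tilde A_k\succeq\tilde A_{k+1}\succeq B$, Lemma 2 applies to both differences with $Q=Q_k$ and $C=\tilde A_{k+1}$. The matrix $\Gamma$ is the same in both, so the weighted sum of the two upper bounds is zero by (6).

* **Last term.** The input constraint gives $M_p(0)\preceq S=T_0S$. By Lemma 3, $M_p(B)\preceq T_BS$. So Lemma 2 with $Q=S$ and $C=B$ has $\Gamma\preceq0$. Since $T_S\tilde A_p\succeq T_SB$, it gives $\delta_p(\tilde A_p)\le0$.

Letting $n\to\infty$ yields $\mu\cdot R\le\mu\cdot r$. This proves the converse. ∎

## 5. Achievability

We use the following standard combination of Slepian–Wolf coding and privacy amplification. Distances between laws are total variation distances.

**Lemma 5.** Let $(V^n,Y^n,\Omega^n)$ be i.i.d. copies of $(V,Y,\Omega)$, with $V$ finite-valued. Let $0<R<H(V\mid\Omega)-H(V\mid Y)$. Then there are functions $W,F$ of $V^n$, with $W$ in a set of size $\lceil e^{nR}\rceil$, such that:

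* (i) $W$ can be recovered from $(Y^n,F)$ with error probability $o(1)$;
* (ii) the law of $(W,F,\Omega^n)$ is within $o(1)$ of $\text{uniform}\times\text{uniform}\times\text{law}(\Omega^n)$.

*Proof.* Choose $\rho$ and $\varepsilon>0$ with $H(V|Y)+\varepsilon<\rho<H(V|\Omega)-R-\varepsilon$. Give each sequence $v^n$ an independent uniform label $(W,F)$ among $b=\lceil e^{nR}\rceil\lceil e^{n\rho}\rceil$ possibilities.

Consider the list of sequences with $p(v^n|Y^n)\ge e^{-n(H(V|Y)+\varepsilon)}$. It has at most $e^{n(H(V|Y)+\varepsilon)}$ members. By the law of large numbers it contains $V^n$ with probability $1-o(1)$. By the union bound, another member has the same $F$ with probability $o(1)$. This gives (i) on average over the labels.

Given $\Omega^n$, discard the sequences with $p(v^n|\Omega^n)>\eta:=e^{-n(H(V|\Omega)-\varepsilon)}$. Their expected total mass is $o(1)$. The remaining mass assigned to a label has the same mean for every label, and variance at most $\eta/b$. So the expected absolute deviations sum to at most $\sqrt{b\eta}=o(1)$. This gives (ii) on average.

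Fix a labeling for which the sum of the two errors is $o(1)$. ∎

Fix $r$ as in (1), and let $r_k^+=\max(r_k,0)$. We will show that the box $\prod_k[0,r_k^+]$ lies in $\mathcal C$. This suffices. Indeed, $\mathcal C$ is convex by time sharing. The convex hull of these boxes is downward closed in $\mathbb R^K_+$, so it contains $\operatorname{conv}(\mathcal R)\cap\mathbb R_+^K$.

Since $\mathcal C$ is closed, we may scale the $P_k$ slightly and assume $Q_K\prec S$. We may also assume that, for each $k$, either $R_k=0$ or $0<R_k<r_k$.

**Dirty-paper variables.** Let $\xi_1,\dots,\xi_K$ be independent standard normal vectors, and feed $X=\sum_kP_k^{1/2}\xi_k$ into the channel. Put
$$Y_k'=H_k\sum_{l\le k}P_l^{1/2}\xi_l+N_k,\qquad V_k=\xi_k+G_k(Y_k-Y_k'),$$
where the matrix $G_k$ is defined by $\mathbb E[\xi_k\mid Y_k']=G_kY_k'$.

The difference $Y_k-Y_k'$ is a linear function of $\xi_{>k}$. Hence $V_{\ge k}$ and $\xi_{\ge k}$ determine each other. The Gaussian residual $V_k-G_kY_k=\xi_k-G_kY_k'$ is independent of $(Y_k',\xi_{>k})$, and so of $(Y_k,V_{>k})$. Thus $I(V_k;Y_k)=I(V_k;Y_k,V_{>k})$, and
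$$I(V_k;Y_k)-I(V_k;Z,V_{>k})=I(\xi_k;Y_k\mid\xi_{>k})-I(\xi_k;Z\mid\xi_{>k})=r_k .$$
All these informations are finite.

Let $\hat V_k$ be a finite quantization of $V_k$. A fine enough quantization makes $I(\hat V_k;Y_k)$ arbitrarily close to $I(V_k;Y_k)$, and quantizing cannot increase $I(V_k;Z,V_{>k})$. So we can arrange that
$$R_k<H(\hat V_k\mid Z,\hat V_{>k})-H(\hat V_k\mid Y_k)\qquad\text{whenever }R_k>0 .$$

**Binning.** Take $n$ i.i.d. copies of all these variables. For each $k$ with $R_k>0$, apply Lemma 5 to $\hat V_k$, $Y_k$ and $\Omega=(Z,\hat V_{>k})$ to obtain $(W_k,F_k)$. For the other users let $(W_k,F_k)$ be constant. Write $W=(W_k)_k$ and $F=(F_k)_k$.

The labels of the users after $k$ are functions of $\hat V_{>k}^n$. So (ii) and the triangle inequality give
$$\big\|\operatorname{law}(W,F,Z^n)-\text{uniform}\times\text{uniform}\times\nu\big\|=o(1),\tag{10}$$
where $\nu$ is the i.i.d. law of $Z^n$. Also, $\frac1n\sum_jX_jX_j^\top\preceq S$ with probability $1-o(1)$, since $Q_K\prec S$.

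**The code.** For each value $\varphi$ of $F$ we define a code. To send $w$, draw $X^n$ from its conditional law given $(W,F)=(w,\varphi)$. Send zero instead if that event is null or if the draw violates $\frac1n\sum_jX_jX_j^\top\preceq S$. The receivers use the decoders from (i) with $F=\varphi$.

Suppose $w$ and $\varphi$ are chosen independently and uniformly. The joint law of labels, input and outputs is then within $o(1)$ of that in the i.i.d. model. This is because the laws of the labels differ by $o(1)$, and the conditional laws given the labels agree except for the replacement by zero, which has probability $o(1)$.

So (10) and reliable decoding still hold. Averaging over $\varphi$, we find one value for which all decoding errors are $o(1)$ and
$$\epsilon_n:=\|\operatorname{law}(W,Z^n)-\text{uniform}\times\nu\|=o(1).$$

For this code, the conditional law of $W$ given $Z^n$ is on average within $2\epsilon_n$ of uniform. We can therefore couple $W$ with a uniform $W'$, independent of $Z^n$, so that $\Pr(W'\ne W)\le2\epsilon_n$. By Fano's inequality,
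$$I(W;Z^n)=H(W'\mid Z^n)-H(W\mid Z^n)\le H(W'\mid W)\le\log2+2\epsilon_nH(W)=o(n).$$
Thus $R$ is achievable, and the theorem is proved. ∎

## 6. Complement: degraded channels

This section is not needed for the theorem. For degraded channels, [1, Theorem 3] makes the sharper statement that one ordering suffices and no convex hull is needed. This also follows from Lemmas 1–3, using the intermediate-value step of [1].

**Proposition.** If $A_1\succeq\dots\succeq A_K\succeq B$, then $\mathcal C$ is the union of the boxes $\prod_k[0,r_k]$ over all $P_k\succeq0$ with $\sum_kP_k=S$, with the users in their given order.

*Proof.* Here $r_k\ge0$ by Lemma 1, so Section 5 gives achievability.

For the converse, fix a code and let $U_k=(W_{k+1},\dots,W_K)$. Write $\delta_k^Q$ for the function $\delta_k$ of Section 4 formed with $Q$ in place of $Q_k$. Put $A_{K+1}=B$. We construct $S=Q_K\succeq\dots\succeq Q_1\succeq0$ such that
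$$\delta_k^{Q_k}(A_{k+1})=0,\qquad M_k(A_{k+1})\preceq T_{A_{k+1}}Q_k.\tag{11}$$
For $k=K$ this holds by Lemma 3. Whenever (11) holds, Lemma 2 with $Q=Q_k$ and $C=A_{k+1}$ has $\Gamma\preceq0$, and so
$$\delta_k^{Q_k}(A_k)\le0.\tag{12}$$

Suppose (11) holds for some $k\ge2$. Since $I(W_k;Y_{A_k}|U_k)\ge I(W_k;Y_B|U_k)$, inequality (12) implies $\delta_{k-1}^{Q_k}(A_k)\le0$.

Further conditioning and Lemma 3 give $M_{k-1}(A_k)\preceq M_k(A_k)\preceq T_{A_k}Q_k$. By Lemma 1(a), $M_{k-1}(A_k)=T_{A_k}Q'$ for some $0\preceq Q'\preceq Q_k$. Lemma 2 for $U_{k-1}$, with $Q=Q'$, $C=A_k$ and $A=B$, has $\Gamma=0$. It gives $\delta_{k-1}^{Q'}(A_k)\ge0$. By continuity, some $Q_{k-1}$ on the segment from $Q'$ to $Q_k$ satisfies (11) at index $k-1$.

Finally put $Q_0=0$, so that $\delta_0^{Q_0}(A_1)\ge0$. The derivation of (9), together with (11) and (12), gives
$$R_k-r_k\le\delta_k^{Q_k}(A_k)-\delta_{k-1}^{Q_{k-1}}(A_k)+o(1)\le o(1)$$
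for every $k$. The matrices $Q_k$ depend on $n$ but lie in a compact set. Passing to a convergent subsequence finishes the proof. ∎
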